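# Faster Coarse Correlated Equilibria via Higher-Order Oracles: Near-Optimal Rates and a Separation from Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Coarse correlated equilibrium (CCE) is the standard tractable solution concept for general-sum convex games. The dimension-free methods for computing it converge at rate $T^{-1}$ at best, whereas in zero-sum games second derivatives are known to give much faster rates. We determine, up to logarithmic factors, what derivatives of every order can achieve for CCE. In a game of dimension $d$ and diameter $D$ whose losses have $L$-Lipschitz $p$-th derivatives, finding an $\epsilon$-CCE takes
$$\tilde\Theta\Big(\min\Big\{d,\ \big(LD^{p+1}/\epsilon\big)^{2/(p+1)}\Big\}\Big)$$
calls to a $p$-th order oracle, for any number of players. The dimension-free bound is attained by a polynomial-time algorithm with rate $\tilde O(T^{-(p+1)/2})$. The lower bound holds for all randomized algorithms, already with two players. For expected variational inequalities, our dimension-free upper and lower bounds match up to a constant. As a consequence, general-sum games are polynomially harder than zero-sum games when Hessians are available: an $\epsilon$-CCE requires $\Omega(\epsilon^{-2/3})$ calls, while $\tilde O(\epsilon^{-4/7})$ calls are known to suffice for a saddle point.

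## 1 Introduction

In a convex game, each player picks a point from a convex set and suffers a loss that is convex in that point. Nash equilibria of such games are intractable already in the bimatrix case (Chen, Deng, and Teng 2009). Coarse correlated equilibria, on the other hand, can be computed by letting regret minimizers play against each other. Online gradient descent gives rate $T^{-1/2}$ (Zinkevich 2003). Optimistic and clairvoyant methods improve this to $T^{-1}$ up to logarithms, both in finite games (Syrgkanis et al. 2015; Daskalakis, Fishelson, and Golowich 2021; Piliouras, Sim, and Skoulakis 2022) and in smooth convex games (Farina et al. 2022a,b). With gradients alone, $T^{-1}$ cannot be improved in high dimension (Ouyang and Xu 2021). Cutting-plane methods converge linearly, but their number of iterations grows with the dimension (Papadimitriou and Roughgarden 2008; Daskalakis et al. 2025).

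In zero-sum games, and more generally in monotone variational inequalities, higher derivatives break the $T^{-1}$ barrier. Monteiro and Svaiter (2012) obtained rate $T^{-3/2}$ with Hessians, and later work obtained $T^{-(p+1)/2}$ with derivatives of order $p$ (Bullins and Lai 2022; Adil et al. 2022; Lin and Jordan 2025). These rates were thought to be optimal until Chen et al. (2025) reached $\tilde O(T^{-7/4})$ for convex-concave problems with Hessians. To our knowledge, no corresponding result was known for general-sum games. Can higher derivatives speed up the computation of CCE, and if so, by how much?

We show that the optimal rate is $T^{-(p+1)/2}$, up to logarithms. The zero-sum theory does not give this, for several reasons:

- Higher-order methods solve a variational inequality for a Taylor model in every iteration. In a general-sum game this amounts to computing a Nash equilibrium of the model.
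- Their analysis controls the sum of the players' regrets. A CCE needs every regret to be small, and in a general-sum game a negative regret can hide a positive one.
- Their step sizes are large because the iterates travel a bounded total distance. Without monotonicity, that bound is lost.
- The known higher-order lower bounds with exponent $(p+1)/2$ apply only to restricted classes of algorithms. The result of Chen et al. (2025) shows that the restriction matters.

Our algorithm rests on two ideas. First, it replaces the Nash equilibrium of the model by a *distribution* that forces the required inequalities on average, in the spirit of Blackwell (1956). Every point in the support carries its own step size, so the step size needs no line search. Second, a player who moves earns negative regret, and we spend all of it on strengthening that player's regularizer. This bounds the total movement while keeping each player's regret small.

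We then prove a matching lower bound against arbitrary randomized algorithms. The hard games have two players, and each player has a dominant strategy. It follows that the faster zero-sum rate of Chen et al. (2025) has no analogue for CCE.

## 2 Convex Games, Equilibrium Gaps, and Derivative Oracles

Player $i\in\{1,\dots,n\}$ has a convex and compact strategy set $\mathcal X_i\subset\mathbb R^{d_i}$ of Euclidean diameter $D_i>0$. We write $\mathcal X=\prod_i\mathcal X_i$, $d=\sum_i d_i$ and $D^2=\sum_iD_i^2$, so that $D$ is the diameter of $\mathcal X$. The loss $f_i(x)$ of player $i$ is defined on a neighborhood of $\mathcal X$ and is convex in $x_i$. The *game operator* is
$$F(x)=\big(\nabla_{x_1}f_1(x),\dots,\nabla_{x_n}f_n(x)\big).$$

### Equilibrium Gaps

A distribution $\mu$ on $\mathcal X$ is an *$\epsilon$-CCE* if every player has
$$\mathrm{Reg}_i(\mu):=\max_{y_i\in\mathcal X_i}\mathbb E_{x\sim\mu}\big[f_i(x)-f_i(y_i,x_{-i})\big]\le\epsilon .$$
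For a vector field $G$ on $\mathcal X$, define
$$\Gamma_i(G,\mu):=\max_{y_i\in\mathcal X_i}\mathbb E_{x\sim\mu}\langle G_i(x),x_i-y_i\rangle,$$
$$\Gamma(G,\mu):=\sum_i\Gamma_i(G,\mu),\qquad \Gamma^+(G,\mu):=\sum_i\big[\Gamma_i(G,\mu)\big]^+ .$$
Convexity gives $\mathrm{Reg}_i(\mu)\le\Gamma_i(F,\mu)$. Hence $\Gamma^+(F,\mu)\le\epsilon$ implies that $\mu$ is an $\epsilon$-CCE.

The weaker condition $\Gamma(F,\mu)\le\epsilon$ defines an $\epsilon$-solution of the *expected variational inequality (EVI)* with constant deviations (Zhang et al. 2025). It makes sense for any vector field on any convex and compact set.

Our upper bounds control $\Gamma^+$ and $\Gamma$, and they never use convexity of the losses. They therefore also apply to these first-order notions of equilibrium in nonconvex games.

### Oracles and Taylor Models

Fix an integer $p\ge1$. Given $z\in\mathcal X$, the *$p$-th order oracle* returns the values and all derivatives of order at most $p$ of all losses at $z$. We assume that on $\mathcal X$ the derivative $\nabla^{p-1}F$ is $L$-Lipschitz in operator norm, with $L>0$, and that $\|F\|\le B$. The algorithm knows $L$, $B$ and the strategy sets. Constants in $O_p$, $\Omega_p$ and $\Theta_p$ depend only on $p$.

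One oracle call at $z$ determines the Taylor model
$$P_z(x):=\sum_{k=0}^{p-1}\frac1{k!}\nabla^kF(z)[x-z]^k .$$
With $H:=L/p!$, Taylor's theorem gives
$$\|F(x)-P_z(x)\|\le H\|x-z\|^p\qquad\text{for all }x,z\in\mathcal X. \tag{1}$$
The size of $F$ enters our oracle bounds only logarithmically, through $\beta:=B/(HD^p)$.

In low dimension, the usual cutting-plane argument already suffices. A proof is included in Appendix A for completeness.

**Proposition 1.** *A distribution $\mu$ with $\Gamma^+(F,\mu)\le\epsilon$ can be found deterministically with $\lceil5d\ln(1+BD/\epsilon)\rceil$ evaluations of $F$.*

## 3 Forcing with Distributions

Each iteration of our algorithm needs a strategy against which no player has much linearized regret in an auxiliary game.

**Definition 1 (Forcing distribution).** A finitely supported distribution $\mu$ on $\mathcal X$ is *$\gamma$-forcing* for a vector field $G$ if $\Gamma^+(G,\mu)\le\gamma$.

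A forcing *point* is a solution of a variational inequality, and may be hard to find. A forcing *distribution* is easy to find, whether or not $G$ is monotone.

**Proposition 2.** *Let $G$ be a continuous vector field on $\mathcal X$ with $\|G_i\|\le M_i$.*

1. *Run $J$ steps of simultaneous projected gradient descent on $G$, with step size $D_i/(M_i\sqrt J)$ for player $i$. The uniform distribution on the iterates is $\gamma$-forcing for $\gamma=\sum_iD_iM_i/\sqrt J$.*
2. *Some point mass is $0$-forcing.*

The first part is the regret bound of Zinkevich (2003), applied to each player. The second is the existence theorem of Hartman and Stampacchia (1966). Details are in Appendix A.

We will apply Proposition 2 only to vector fields built from a Taylor model, so forcing costs no oracle calls.

## 4 From Taylor Models to Equilibria

Algorithm 1 keeps a *center* $z\in\mathcal X$ and a *strength* $\sigma_i\ge1$ for each player. Given a horizon $T$ and a parameter $\kappa\in(0,1]$, it gives the point $x$ the weight
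$$w_z(x):=\frac{\kappa}{H\,\max\{\|x-z\|,\ D/\sqrt T\}^{\,p-1}} .$$
The weight plays the role of a step size. It is large near the center, where the model is accurate. By (1), the weighted model error is at most linear in the distance:
$$\big\|w_z(x)\big(F(x)-P_z(x)\big)\big\|\le\kappa\|x-z\|. \tag{2}$$

---

**Algorithm 1: Taylor forcing**

Choose any $z^1\in\mathcal X$, and set $\sigma_i^1=1$ for all $i$. For $t=1,\dots,T$:

1. Call the oracle at $z^t$. Let $P^t=P_{z^t}$ and $w^t=w_{z^t}$.
2. Find a distribution $\mu^t$ that is $(D^2/T)$-forcing for the field
$$G^t_i(x)=w^t(x)P^t_i(x)+\sigma_i^t(x_i-z_i^t).$$
3. Let $\bar x^t=\mathbb E_{\mu^t}[x]$ and $s_i^t=\mathbb E_{\mu^t}\|x_i-z_i^t\|^2$.
4. Sample $\xi^t\sim\mu^t$, evaluate $F(\xi^t)$, and let $e^t=w^t(\xi^t)\big(F(\xi^t)-P^t(\xi^t)\big)$.
5. Let $z_i^{t+1}$ be the projection of $\bar x_i^t-e_i^t/\sigma_i^t$ onto $\mathcal X_i$.
6. Let $\sigma_i^{t+1}=\sigma_i^t\,(1+s_i^t/D_i^2)$.

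Return the distribution $\mu(x)=\frac1W\sum_tw^t(x)\mu^t(x)$, where $W=\sum_t\mathbb E_{\mu^t}[w^t(x)]$.

---

Each iteration makes two oracle calls, however large the support of $\mu^t$ is. Define
$$\Lambda:=\log_2\!\big(2+(1+\beta)\,T^{(p+1)/2}\big).$$

**Theorem 1 (Faster CCE).** *With $\kappa=\Lambda^{-1/2}$, Algorithm 1 makes $2T$ oracle calls and returns $\mu$ with*
$$\mathbb E\,\Gamma^+(F,\mu)\le4\,(2\Lambda)^{p/2}\,\frac{HD^{p+1}}{T^{(p+1)/2}} .$$
*For fixed $p$, it can be implemented with $\mathrm{poly}(n,T,1+\beta)$ projections and evaluations of Taylor models. If local computation is unrestricted, the same bound is attained deterministically.*

The proof combines three lemmas, all proved in Appendix B. We write
$$\delta^t(x):=w^t(x)\big(F(x)-P^t(x)\big),\qquad \nu^t:=\mathbb E_{\mu^t}[\delta^t(x)]-e^t,$$
$$\gamma_i^t:=[\Gamma_i(G^t,\mu^t)]^+,\qquad S:=\sum_t\sum_is_i^t .$$
Thus $\nu^t$ is the sampling noise, which has conditional mean zero, and $S$ is the total squared movement.

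The first lemma bounds the regret of a single player in a single iteration.

**Lemma 1.** *For all $t$, $i$ and $y_i\in\mathcal X_i$,*
$$\begin{aligned}
\mathbb E_{\mu^t}\big[w^t(x)\langle F_i(x),x_i-y_i\rangle\big]\le{}&\frac{\sigma_i^t}2\Big(\|z_i^t-y_i\|^2-\|z_i^{t+1}-y_i\|^2-s_i^t\Big)+\gamma_i^t\\
&+\frac12\Big(\mathbb E_{\mu^t}\|\delta_i^t(x)\|^2+\|e_i^t\|^2\Big)+\langle\nu_i^t,\bar x_i^t-y_i\rangle .
\end{aligned}$$

The negative term $-\sigma_i^ts_i^t/2$ pays exactly for the increase of the strength on Line 6. The strengths therefore grow exponentially with the movement. But they cannot grow far, because a player with a large strength barely moves.

**Lemma 2.** *In every execution, $\sum_iD_i^2\sigma_i^t\le2^\Lambda D^2$ for all $t\le T+1$, and $S\le\Lambda D^2$.*

Finally, little movement means large weights.

**Lemma 3.** *In every execution,*
$$W\ge\frac{\kappa\,T^{(p+1)/2}}{H\,(S+D^2)^{(p-1)/2}} .$$

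At a high level, Lemma 1 telescopes to $\mathbb E[W\,\Gamma^+(F,\mu)]=O(D^2+\kappa^2\,\mathbb E S)$. By Lemma 2 and the choice of $\kappa$, the right-hand side is $O(D^2)$. Lemmas 2 and 3 then show that $W$ is of order $T^{(p+1)/2}$ up to logarithms.

For EVIs the logarithms can be removed. Here only the sum of the regrets matters, so a long trajectory is itself a certificate of success.

**Theorem 2 (Faster EVI).** *Treat $\mathcal X$ as the strategy set of a single player. Run Algorithm 1 with $\kappa=1/20$ and without Line 6, and stop early as soon as the accumulated movement reaches $8D^2$. With probability at least $2/3$, the output satisfies*
$$\Gamma(F,\mu)\le50\cdot3^{p-1}\,\frac{HD^{p+1}}{T^{(p+1)/2}} .$$
*The statements of Theorem 1 on implementation and determinism continue to hold.*

## 5 A Matching Lower Bound, and a Separation from Zero-Sum Games

Our lower bound places no restriction on how the queries are chosen in $\mathcal X$ or on the support of the output. It also allows many queries to be made in parallel.

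**Theorem 3 (Lower bound).** *For every $p\ge1$ there is $c_p>0$ such that the following holds. Let $L,D>0$, let $T,K\ge1$ be integers, and let $N=T+1$. Suppose that two players have Euclidean balls of radius $D/\sqrt8$ as strategy sets, each of dimension at least $N+32N\ln(24KN^2)$.*

*For every randomized algorithm that makes $T$ rounds of $K$ oracle calls each, there is a convex game on these sets on which, with probability at least $3/4$, the output $\mu$ satisfies*
$$\Gamma(F,\mu)\ \ge\ \mathrm{Reg}_1(\mu)+\mathrm{Reg}_2(\mu)\ \ge\ c_p\,\frac{LD^{p+1}}{N^{(p+1)/2}} .$$
*In this game, $\nabla^{p-1}F$ is $L$-Lipschitz, and $\|\nabla^kf_i\|=O_p(LD^{p+1-k})$ on $\mathcal X$ for $1\le k\le p+1$. Each player has a dominant strategy.*

The proof is in Appendix C. The game hides $N$ directions, which belong alternately to the two players. A player's loss depends on one of her directions only once the opponent has moved along the preceding one. Each round of queries therefore uncovers at most one direction. Until the last direction is found, almost every profile has an active direction along which its owner has not moved far enough. That owner gains by switching to the dominant strategy, and the other player does not lose by doing the same. The two gains are nonnegative at every profile, so correlation cannot cancel them.

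Putting the bounds together determines the oracle complexity in all dimensions.

**Corollary 1.** *Let $A=LD^{p+1}/\epsilon$, and consider games with $B\le bLD^p$. Assume that $A$, $b$ and $d$ exceed constants that depend only on $p$. The number of oracle calls needed to find an $\epsilon$-CCE with probability $2/3$ is*
$$O_p\Big(\min\big\{d\log(bA),\ A^{2/(p+1)}\log^{p/(p+1)}(bA)\big\}\Big)$$
*for any number of players, and is*
$$\Omega_p\Big(\min\big\{d/\log d,\ A^{2/(p+1)}\big\}\Big)$$
*already for two players. For EVIs in unrestricted dimension, the number of calls is $\Theta_p(A^{2/(p+1)})$.*

We now compare with zero-sum games. Chen et al. (2025) consider convex-concave functions on convex and compact sets with Lipschitz gradient and Lipschitz Hessian. They show that a point of duality gap $\epsilon$ can be found with $\tilde O(\epsilon^{-4/7})$ second-order oracle calls, for fixed diameters and smoothness constants. Such a point is an $\epsilon$-CCE. The games of Theorem 3 have bounded derivatives of orders one to three when $p=2$, so they belong to the same smoothness class.

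**Corollary 2 (Separation).** *With a second-order oracle, constant diameter and constant smoothness parameters, finding an $\epsilon$-CCE of a two-player convex game takes $\tilde\Theta(\epsilon^{-2/3})$ calls in the worst case. In the zero-sum case, $\tilde O(\epsilon^{-4/7})$ calls suffice.*

No such gap exists for $p=1$, where both problems have complexity $\tilde\Theta(\epsilon^{-1})$.

## 6 Conclusions and Future Research

We determined the oracle complexity of coarse correlated equilibria in smooth convex games up to logarithmic factors, for every order of derivatives and in every dimension. For expected variational inequalities in high dimension, we determined it up to constants. The dimension-free upper bounds are attained in polynomial time, because forcing distributions can replace the equilibria of the Taylor models. The lower bound shows that, with second derivatives, general-sum games are polynomially harder than zero-sum games, even for a solution concept as permissive as CCE.

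Several questions remain. We have not closed the logarithmic gap between our upper and lower bounds for CCE. Is some dependence on $B$ unavoidable there, although it is absent for EVIs? Algorithm 1 is centralized, since the weights depend on the joint movement of all players. Can uncoupled dynamics attain the same rate? Finally, do similar rates hold for richer classes of deviations, such as linear maps?

## Additional Bibliographic Remarks

1. Lemma 1 follows the extragradient analysis of Nemirovski (2004). Step sizes proportional to $\|x-z\|^{1-p}$, and the convexity argument of Lemma 3, come from the higher-order methods cited in the introduction. If exact solutions of the nonmonotone subproblems are granted, the rate of Theorem 2 is essentially implicit in those analyses. What Theorem 2 adds is a polynomial-time implementation with the same number of oracle calls.

2. Slowing down a player whose regret is negative is the idea behind the lifted regularizer of Farina et al. (2022a) and the cautious optimism of Soleymani, Piliouras, and Farina (2025). Zhang, Anagnostides, and Sandholm (2025) also enforce a monotone scale, in regret matching. Line 6 is an explicit rule in the same spirit. Correcting a model with one sample is a form of variance reduction, as in Carmon et al. (2019).

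3. Hiding a chain of coordinates by a random rotation is due to Woodworth and Srebro (2016) and Carmon et al. (2020). The new ingredient in Theorem 3 is a chain that is convex for each player and whose gains from deviating are nonnegative at every profile.

## A Cutting Planes and Forcing Distributions

**Proof of Proposition 1.** By passing to affine hulls, we may assume that each $\mathcal X_i$ has nonempty interior. We use the conic lifting of Abernethy, Bartlett, and Hazan (2011). Let
$$\mathcal K=\prod_i\big\{(\lambda_i,\zeta_i):0\le\lambda_i\le1,\ \zeta_i\in\lambda_i\mathcal X_i\big\}.$$
This is a convex body of dimension $m\le d+n\le2d$. For $\theta=(\lambda_i,\zeta_i)_i$, define the vector $u(x)$ by
$$\langle\theta,u(x)\rangle=\sum_i\langle F_i(x),\lambda_ix_i-\zeta_i\rangle .$$
Then $|\langle\theta,u(x)\rangle|\le BD$ on $\mathcal K$, and $\Gamma^+(F,\mu)=\max_{\theta\in\mathcal K}\langle\theta,\mathbb E_\mu u(x)\rangle$.

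Start from $\mathcal K^0=\mathcal K$. At time $t$, let $\theta^t$ be the centroid of $\mathcal K^{t-1}$. It is an interior point, so all $\lambda_i^t>0$. Query the point $x^t$ with $x_i^t=\zeta_i^t/\lambda_i^t$, which satisfies $\langle\theta^t,u(x^t)\rangle=0$. If $u(x^t)=0$, return the point mass at $x^t$. Otherwise let
$$\mathcal K^t=\mathcal K^{t-1}\cap\{\theta:\langle\theta,u(x^t)\rangle\ge0\}.$$
By Grünbaum (1960), a halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.

Suppose that some $\theta^*\in\mathcal K$ has $\langle\theta^*,u(x^t)\rangle>\epsilon$ for all $t\le T$. Let $\alpha=\epsilon/(\epsilon+BD)$. Then $(1-\alpha)\theta^*+\alpha\mathcal K\subseteq\mathcal K^T$, so $\alpha^m\le(1-1/e)^T$. This is impossible for $T\ge5d\ln(1+BD/\epsilon)$.

Hence $\max_{\theta\in\mathcal K}\min_{t\le T}\langle\theta,u(x^t)\rangle\le\epsilon$. By the minimax theorem, some mixture $\mu$ of the queried points has $\Gamma^+(F,\mu)\le\epsilon$, and it can be computed from the answers. ∎

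**Proof of Proposition 2.** For the first part, let $x^1,\dots,x^J$ be the iterates and let $\eta=D_i/(M_i\sqrt J)$. Projections are nonexpansive, so for every $y_i\in\mathcal X_i$,
$$\langle G_i(x^j),x_i^j-y_i\rangle\le\frac{\|x_i^j-y_i\|^2-\|x_i^{j+1}-y_i\|^2}{2\eta}+\frac{\eta M_i^2}2 .$$
Averaging over $j$ gives $\Gamma_i(G,\mu)\le D_iM_i/\sqrt J$.

For the second part, a continuous vector field on a convex and compact set has a point $x$ with $\langle G(x),x-y\rangle\le0$ for all $y\in\mathcal X$ (Hartman and Stampacchia 1966). Taking $y=(y_i,x_{-i})$ gives the inequality for each player. ∎

## B Analysis of Taylor Forcing

**Proof of Lemma 1.** We drop the superscript $t$, write $z^+$ for $z^{t+1}$, and let $\mathbb E$ denote expectation over $x\sim\mu^t$. Let $V_i=\mathbb E\|x_i-\bar x_i\|^2$. Since $wF=wP+\delta$ and $\mathbb E\,\delta=e+\nu$,
$$\mathbb E\big[w\langle F_i,x_i-y_i\rangle\big]=\underbrace{\mathbb E\big[w\langle P_i,x_i-y_i\rangle\big]}_{\text{(A)}}+\underbrace{\mathbb E\langle\delta_i,x_i-\bar x_i\rangle}_{\text{(B)}}+\underbrace{\langle e_i,\bar x_i-y_i\rangle}_{\text{(C)}}+\langle\nu_i,\bar x_i-y_i\rangle .$$
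We bound the three marked terms.

(A) By the definitions of $G$ and $\gamma_i$, and since $\mathbb E\|x_i-y_i\|^2=\|\bar x_i-y_i\|^2+V_i$,
$$\begin{aligned}\text{(A)}&\le\gamma_i-\sigma_i\,\mathbb E\langle x_i-z_i,x_i-y_i\rangle\\&=\gamma_i+\frac{\sigma_i}2\Big(\|z_i-y_i\|^2-s_i-\|\bar x_i-y_i\|^2-V_i\Big).\end{aligned}$$

(B) By Young's inequality,
$$\text{(B)}\le\frac{\sigma_i}2V_i+\frac1{2\sigma_i}\mathbb E\|\delta_i\|^2 .$$

(C) Since $\|z_i^+-y_i\|\le\|\bar x_i-e_i/\sigma_i-y_i\|$,
$$\text{(C)}\le\frac{\sigma_i}2\Big(\|\bar x_i-y_i\|^2-\|z_i^+-y_i\|^2\Big)+\frac1{2\sigma_i}\|e_i\|^2 .$$

Adding the three bounds and using $\sigma_i\ge1$ proves the lemma. ∎

**Proof of Lemma 2.** On $\mathcal X$ we have
$$w^t\le\frac{T^{(p-1)/2}}{HD^{p-1}},\qquad\|P^t\|\le B+HD^p=(1+\beta)HD^p .$$
Therefore
$$\|w^t(x)P^t(x)\|\le(1+\beta)\,T^{(p-1)/2}D. \tag{3}$$
Testing the forcing condition with $y_i=z_i^t$ gives
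$$\mathbb E_{\mu^t}\big[w^t\langle P_i^t,x_i-z_i^t\rangle\big]+\sigma_i^ts_i^t\le\gamma_i^t .$$
We sum over $i$ and use (3) together with Line 6:
$$\sum_iD_i^2(\sigma_i^{t+1}-\sigma_i^t)=\sum_i\sigma_i^ts_i^t\le\frac{D^2}T+(1+\beta)\,T^{(p-1)/2}D^2 .$$
Initially $\sum_iD_i^2\sigma_i^1=D^2$. Summing over at most $T$ iterations proves the first claim.

For the second claim, $s_i^t/D_i^2\in[0,1]$, and $a\le\log_2(1+a)$ on $[0,1]$. Hence $\sum_ts_i^t\le D_i^2\log_2\sigma_i^{T+1}$. By concavity of the logarithm,
$$S\le\sum_iD_i^2\log_2\sigma_i^{T+1}\le D^2\log_2\Big(\frac1{D^2}\sum_iD_i^2\sigma_i^{T+1}\Big)\le\Lambda D^2. \qquad∎$$

**Proof of Lemma 3.** Draw $t$ uniformly from $\{1,\dots,T\}$ and then $x\sim\mu^t$. Let $Y=\max\{\|x-z^t\|^2,D^2/T\}$. Then $\mathbb EY\le(S+D^2)/T$ and
$$W=\frac{\kappa T}H\,\mathbb E\big[Y^{-(p-1)/2}\big].$$
The function $a\mapsto a^{-(p-1)/2}$ is convex and nonincreasing, so Jensen's inequality gives the claim. ∎

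**Proof of Theorem 1.** By Line 6,
$$(\sigma_i^{t+1}-\sigma_i^t)\,\|z_i^{t+1}-y_i\|^2\le\sigma_i^ts_i^t .$$
So the first term in Lemma 1 is at most
$$\tfrac12\sigma_i^t\|z_i^t-y_i\|^2-\tfrac12\sigma_i^{t+1}\|z_i^{t+1}-y_i\|^2,$$
which telescopes. We split $\bar x_i^t-y_i=(\bar x_i^t-z_i^1)+(z_i^1-y_i)$ in the noise term and maximize over $y_i$. This gives
$$W\,\Gamma_i(F,\mu)\le\frac{D_i^2}2+\sum_t\gamma_i^t+\frac12\sum_t\Big(\mathbb E_{\mu^t}\|\delta_i^t\|^2+\|e_i^t\|^2\Big)+Z_i, \tag{4}$$
where
$$Z_i:=\Big|\sum_t\langle\nu_i^t,\bar x_i^t-z_i^1\rangle\Big|+D_i\Big\|\sum_t\nu_i^t\Big\| .$$
The right-hand side of (4) is nonnegative, so it also bounds $W[\Gamma_i(F,\mu)]^+$.

Condition on everything that precedes the draw of $\xi^t$. Then $\bar x^t$ is fixed, $\nu^t$ has mean zero, and by (2),
$$\mathbb E\|\nu^t\|^2\le\mathbb E\|e^t\|^2=\mathbb E_{\mu^t}\|\delta^t\|^2\le\kappa^2\sum_is_i^t .$$
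Both sums in $Z_i$ are therefore martingales. Orthogonality of their increments gives $\mathbb EZ_i\le2D_i\big(\sum_t\mathbb E\|\nu_i^t\|^2\big)^{1/2}$. By the Cauchy–Schwarz inequality,
$$\sum_i\mathbb EZ_i\le2D\kappa\sqrt{\mathbb ES}. \tag{5}$$
We now sum (4) over $i$. We have $\sum_{t,i}\gamma_i^t\le D^2$, and $\kappa^2S\le D^2$ by Lemma 2. Hence
$$\mathbb E\big[W\,\Gamma^+(F,\mu)\big]\le\frac{D^2}2+D^2+D^2+2D^2=\frac92D^2 .$$
By Lemmas 2 and 3 and $\Lambda\ge1$, every execution has
$$W\ge\frac{T^{(p+1)/2}}{\Lambda^{1/2}(2\Lambda)^{(p-1)/2}HD^{p-1}} .$$
Dividing, and using $\frac92\le4\sqrt2$, gives the stated bound.

*Implementation.* By (3), $\|G_i^t\|\le M_i:=(1+\beta)T^{(p-1)/2}D+\sigma_i^tD_i$. We have $\sum_iD_i\le\sqrt n\,D$, and the bound of Lemma 2 on $\sigma^t$ uses only the earlier iterations. So $\sum_iD_iM_i\le2\sqrt n\,2^\Lambda D^2$. By the first part of Proposition 2, Line 2 can be carried out with
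$$J=\lceil4nT^24^\Lambda\rceil$$
gradient steps on the model. For fixed $p$, this is polynomial in $n$, $T$ and $1+\beta$.

*Determinism.* The field $G^t$ is continuous. By the second part of Proposition 2, each $\mu^t$ can be taken to be a point mass. Line 4 then uses no randomness. ∎

**Proof of Theorem 2.** Here $n=1$ and $\sigma\equiv1$. Lemma 1 and the implementation argument above do not depend on Line 6 being executed, so both still apply.

Let $\tau\le T$ be the last iteration. Let $S$, $W$, $\mu$ and $Z=Z_1$ be defined from the iterations $t\le\tau$. One iteration adds at most $D^2$ to the movement, so $S\le9D^2$. We sum Lemma 1, this time keeping the negative terms, and use (2):
$$W\,\Gamma(F,\mu)\le\frac32D^2-\frac{1-\kappa^2}2\,S+Z',\qquad Z':=\frac12\sum_{t\le\tau}\|e^t\|^2+Z .$$
The event $\{t\le\tau\}$ is determined before $\xi^t$ is drawn, so (5) applies to the stopped sums. With $\kappa=1/20$,
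$$\mathbb EZ'\le\Big(\frac92\kappa^2+6\kappa\Big)D^2<\frac{D^2}3 .$$
By Markov's inequality, $Z'\le D^2$ with probability at least $2/3$. On that event,
$$W\,\Gamma(F,\mu)\le\frac52D^2-\frac{399}{800}\,S .$$
If $S\ge8D^2$, the right-hand side is negative and we are done. Otherwise $\tau=T$, and Lemma 3 gives
$$W\ge\frac{T^{(p+1)/2}}{20\cdot3^{p-1}HD^{p-1}},$$
which yields the stated bound.

If every $\mu^t$ is a point mass, then $Z=0$ and $Z'\le\kappa^2S/2\le D^2$ always. This gives the deterministic version. ∎

## C The Lower Bound

We first construct one link of the chain.

**Lemma 4.** *There is an infinitely differentiable function $g:\mathbb R^2\to[0,\infty)$ with the following properties.*

1. *$g(a,b)$ is convex in $b$, and $g(a,1)=0$ for all $a$.*
2. *$g(a,b)=0$ if $|a|<1/4$ and $|b|<1/4$.*
3. *$g(a,b)\ge1/33$ if $a\ge1/2$ and $b\le1/2$.*
4. *There are constants $C_k>0$ with $\|\nabla g(a,b)\|\le C_1(1+|b|)$ and $\|\nabla^kg(a,b)\|\le C_k$ for all $k\ge2$.*

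**Proof.** Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and equal to $1$ on $[1/2,\infty)$. Let $\varphi$ be smooth, even and convex, with $\varphi=0$ on $[-2,2]$ and $\varphi''(s)=1/4$ for $|s|\ge3$. Define
$$g(a,b)=\varphi(b-1)+\psi(a)\Big(1-\cos\frac{b-1}2\Big).$$
This function is nonnegative and vanishes at $b=1$. Its second derivative in $b$ is
$$\varphi''(b-1)+\frac{\psi(a)}4\cos\frac{b-1}2 .$$
For $|b-1|\le\pi$ both terms are nonnegative. For $|b-1|\ge3$ the first term equals $1/4$ and the second is at least $-1/4$. This proves Property 1.

Property 2 holds because $\psi(a)=0$ and $|b-1|<2$ in that region. For Property 3, $g(a,\cdot)$ is convex with a minimum at $1$, so $g(a,b)\ge g(a,1/2)=1-\cos(1/4)\ge1/33$. Property 4 holds because $\varphi'$ grows linearly, while the higher derivatives of $\varphi$ and all derivatives of the second term are bounded. ∎

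**Proof of Theorem 3.** Let $R=D/\sqrt8$, and take both balls to be centered at the origin. Let $r=R/\sqrt N$.

*The games.* For $j=1,\dots,N$, let $\pi(j)=1$ if $j$ is odd and $\pi(j)=2$ if $j$ is even. Choose unit vectors $a_j$ in the space of player $\pi(j)$, such that the vectors of each player are orthonormal. Define
$$v_0(x)=1,\qquad v_j(x)=\frac{\langle a_j,x_{\pi(j)}\rangle}r,$$
$$f_i(x)=c\,r^{p+1}\sum_{j:\,\pi(j)=i}g\big(v_{j-1}(x),v_j(x)\big),\qquad c=\frac L{\sqrt2\,C_{p+1}} .$$
The strategy of player $i$ enters $f_i$ only through the second arguments of $g$. So $f_i$ is convex in $x_i$.

*Smoothness.* The map $x\mapsto(rv_1(x),\dots,rv_N(x))$ is linear with orthonormal rows. For a fixed player, the index pairs $\{j-1,j\}$ in the sum are disjoint.

For $k\ge2$, Hölder's inequality bounds the norm of a direct sum of $k$-linear forms by the largest of their norms. Hence
$$\|\nabla^kf_i\|\le c\,C_k\,r^{p+1-k}\qquad(k\ge2).$$
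In particular $\|\nabla^pF\|\le\sqrt2\,c\,C_{p+1}=L$. On $\mathcal X$, Property 4 also gives
$$\|\nabla f_i\|\le c\,C_1r^p\big(\sqrt N+R/r\big)=2c\,C_1R\,r^{p-1}.$$
Since $r\le R\le D$, all the claimed derivative bounds follow.

*Gains from deviating.* Let $y_i^*=r\sum_{j:\pi(j)=i}a_j$. It has norm at most $r\sqrt N=R$, so it is feasible. By Property 1, $f_i(y_i^*,x_{-i})=0\le f_i(x)$ for all $x$. Thus $y_i^*$ is a dominant strategy, and $\mathrm{Reg}_i(\mu)=\mathbb E_\mu f_i(x)$.

If $v_N(x)\le1/2$, let $j$ be the first index with $v_j(x)\le1/2$. Then $v_{j-1}(x)>1/2$, so Property 3 applies to the $j$-th term. All other terms are nonnegative. Therefore every distribution $\mu$ satisfies
$$\Gamma(F,\mu)\ge\mathrm{Reg}_1(\mu)+\mathrm{Reg}_2(\mu)\ge\frac{c\,r^{p+1}}{33}\;\mu\big(v_N\le1/2\big). \tag{6}$$

*Hiding the directions.* Draw the two orthonormal families independently and uniformly at random. Consider a *simulated* run of the algorithm, in which the queries of round $t$ are answered using only the terms $j\le t$ of the losses. In this run, the queries of round $t$ depend only on the algorithm's coins and on $a_1,\dots,a_{t-1}$. The output depends only on the coins and on $a_1,\dots,a_T$.

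Let $m$ be the smaller of the two players' dimensions. Given the coins and $a_1,\dots,a_{t-1}$, each $a_j$ with $j\ge t$ is uniform on the unit sphere of a subspace of dimension at least $m-N$. A uniform unit vector $a$ in dimension $k$ satisfies
$$\Pr\big[|\langle a,x\rangle|\ge\alpha\|x\|\big]\le2e^{-k\alpha^2/2}$$
for every fixed $x\ne0$ and $\alpha\in(0,1)$ (Ball 1997). So for every $x\in\mathcal X$ that is determined by the conditioning,
$$\Pr\big[|v_j(x)|\ge1/4\big]\le2\exp\Big(-\frac{m-N}{32N}\Big)\le\frac1{12KN^2}. \tag{7}$$

Let $\mathcal E$ be the event that $|v_j(x)|<1/4$ for every round $t$, every query $x$ of that round in the simulated run, and every $j\ge t$. There are at most $KN^2$ such conditions, so $\Pr[\mathcal E]\ge11/12$.

On $\mathcal E$, Property 2 shows that every term with $j>t$ vanishes in a neighborhood of every query of round $t$. The simulated answers are then the true answers, for derivatives of all orders. By induction on $t$, the simulated run and the real run coincide on $\mathcal E$.

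Let $\mu$ be the output of the simulated run. Since $N=T+1$, we may apply (7) with $t=j=N$ and integrate over $x\sim\mu$. This gives $\mathbb E\,\mu(v_N>1/2)\le1/12$. By Markov's inequality, $\mu(v_N\le1/2)\ge1/2$ with probability at least $5/6$.

So with probability at least $3/4$, the real run outputs a distribution for which the right-hand side of (6) is at least
$$\frac{c\,r^{p+1}}{66}=c_p\,\frac{LD^{p+1}}{N^{(p+1)/2}},\qquad c_p:=\frac1{66\sqrt2\;8^{(p+1)/2}\,C_{p+1}} .$$
By averaging, some fixed choice of $a_1,\dots,a_N$ achieves the same probability over the algorithm's coins. ∎

## D The Oracle Complexity

**Proof of Corollary 1.** We start with the upper bound for CCE. The first term follows from Proposition 1, since $BD/\epsilon\le bA$.

For the second term, take $T=\lceil C\,A^{2/(p+1)}\log^{p/(p+1)}(bA)\rceil$, where $C$ depends only on $p$. Since $\beta\le p!\,b$, we have $\Lambda=O_p(\log(CbA))$. For $C$ large enough, Theorem 1 gives $\mathbb E\,\Gamma^+(F,\mu)\le\epsilon/3$. By Markov's inequality, $\mu$ is an $\epsilon$-CCE with probability at least $2/3$. The upper bound for EVIs is Theorem 2.

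For the lower bounds, split the $d$ coordinates evenly between two players. Apply Theorem 3 with $K=1$ and
$$N=\big\lfloor c'\min\{d/\log d,\ A^{2/(p+1)}\}\big\rfloor,$$
where $c'>0$ depends only on $p$. For $c'$ small enough, the condition on the dimension holds and $c_pLD^{p+1}N^{-(p+1)/2}>2\epsilon$. The hard game has $B=O_p(LD^p)$, so it belongs to the class once $b$ is large enough.

With probability at least $3/4$, an algorithm that makes $N-1$ calls then has $\mathrm{Reg}_1(\mu)+\mathrm{Reg}_2(\mu)>2\epsilon$. Its output is neither an $\epsilon$-CCE nor an $\epsilon$-solution of the EVI. ∎

Corollary 2 is the case $p=2$ of Corollary 1, together with the bound of Chen et al. (2025) stated in Section 5.
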